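\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{The Dimension of Catalysts in Probabilistic Entanglement Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximal probability $P_k$ of transforming one bipartite pure state into another with a catalyst of dimension $k$. For almost every pair of states we prove that $P_k$ approaches its supremum in one of three ways: the supremum is reached at a finite $k$, or the relative gap is $\Gamma^2/\ln^2k+O(1/\ln^3k)$, or the failure probability has the exact order $k^{-(1-1/\gamma)}$. Both $\Gamma$ and $\gamma$ are given explicitly. The minimal dimension needed for a probability close to the supremum is thereby determined up to a constant factor. The same precision is obtained for deterministic catalysis near a nondegenerate boundary point, where previously only the order of the logarithm of the dimension was known.
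\end{abstract}

\section{Introduction}

Entanglement shared between distant laboratories is a resource, and a basic question is which entangled states can be turned into which others by local operations and classical communication (LOCC). For bipartite pure states the answer depends only on the Schmidt coefficients. Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ be the nonincreasing probability vectors formed by these coefficients for the source and the target. Nielsen \cite{NI99} showed that the transformation can be done with certainty exactly when $x$ is majorized by $y$, written $x\prec y$. Vidal \cite{Vidal99} found the best probability of success in general:
$$P(x\rightarrow y)=\min_{1\le l\le n}\frac{x_l+\dots+x_n}{y_l+\dots+y_n}.$$

Jonathan and Plenio \cite{JP99} observed that a borrowed state $c$, returned intact on success, can raise this probability. For $x=(0.6,0.2,0.2)$ and $y=(0.5,0.4,0.1)$, a two-dimensional catalyst raises it from $0.8$ to about $0.904$. Feng, Duan and Ying \cite{FDY05} proved that some catalyst gives an increase if and only if $P(x\rightarrow y)<\min\{1,x_n/y_n\}$. They also gave an algorithm, exponential in the catalyst dimension, for finding the smallest such catalyst, and they asked how large the increase can be. Put
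$$P_k=\max_{\dim c\le k}P(x\otimes c\rightarrow y\otimes c),\qquad P_\infty=\sup_kP_k .$$
After the characterization of deterministic catalysis by Klimesh \cite{KL07} and Turgut \cite{TU07a}, Turgut \cite{TU07b} proved that
\begin{equation}\label{turgut}
P_\infty=\min_{-\infty\le s\le1}R(s),\qquad R(s)=\Big(\frac{\sum_ix_i^s}{\sum_iy_i^s}\Big)^{1/s}.
\end{equation}
Here $R(0)$ and $R(-\infty)=x_n/y_n$ are limits, and $R(s)=\infty$ for $s\le0$ if $y_n=0$. He also proved that a supremum $P_\infty<1$ is reached by a finite catalyst if and only if no $s\in(-\infty,1)$ attains the minimum.

These results do not say how large the catalyst has to be. For deterministic transformations, lower bounds on its dimension were given in \cite{SG09,GG19}. The strongest result we know of is due to Kim and Lee \cite{KL26}. If the Klimesh--Turgut inequalities hold with margin $\delta$, they show that the logarithm of the minimal dimension has order $\delta^{-1/2}$ in the worst case. They obtain the same order along paths that meet the boundary in a transverse quadratic contact. They leave the optimal constants open, and do not classify paths with several contacts or with degenerate ones.

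In this paper we determine the minimal dimension itself up to a constant factor. Suppose that $P_\infty<\min\{1,x_n/y_n\}$ and, for the moment, that the minimum in Eq.~(\ref{turgut}) is attained at a single point $\nu\ne0$, with $(\ln R)''(\nu)>0$. We prove that the smallest catalyst achieving the probability $e^{-\varepsilon}P_\infty$ has dimension within a constant factor of
$$\exp\Big(\pi|\nu|\sqrt{\frac{(\ln R)''(\nu)}{2\varepsilon}}\Big).$$
When there are several minimizers, the exponents add over those of one sign, and the larger of the two sums decides. The same law holds for deterministic catalysis, and so supplies the constant in the boundary law of \cite{KL26}. (The bounds of \cite{KL26} are also uniform over a class of pairs and cover shared catalysts. We do not address those aspects.)

A different law appears when $P_\infty=1$ but certainty is out of reach, as in the example of Jonathan and Plenio. Then $1-P_k$ generically has the exact order $k^{-(1-1/\gamma)}$, where $\gamma$ is the smallest order above $1$ at which the R\'enyi entropies of $x$ and $y$ agree. For almost every pair of states, either one of these two laws applies or a finite catalyst is optimal.

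Several of our tools have a history. The transform used below appears in \cite{TU07b,PP13}. Sine-shaped multipliers go back to the work of Meissner and Curtiss on polynomials with nonnegative coefficients (see \cite{HR23}), and nonnegative convolutions were studied in \cite{DE78}. Smoothing by a truncated Gaussian is taken from \cite{MPST24}, and sampling a continuous catalyst from \cite{KL07}. Kim and Lee \cite{KL26} already build catalysts from complex zeros, sine kernels, smoothing and discretization, and they derive lower bounds from the convexity of a logarithmic transform. What is added here is a lower bound that charges each complex zero its exact cost, together with a construction that loses only a constant factor against it. The form of the $1/\ln^2k$ correction resembles the Brunet--Derrida correction for fronts with a cutoff \cite{BD97}.

Section II restates catalysis as the positivity of a convolution and proves three lemmas. Section III bounds the minimal dimension from both sides in terms of complex zeros. Section IV derives the laws for $P_k$ and shows that they cover almost all pairs. Section V concludes and lists what remains open.

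We assume $x_n>0$ throughout. This costs nothing, since common zero components can be deleted, and if $x$ still has one then every $P_k$ vanishes. Zero components are left out of power sums. Catalysts have positive components and need not be normalized. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants depend only on the fixed pair under discussion.

\section{Probabilistic Transformation and Positive Convolutions}

Write $p\prec^wq$ if, for each $l$, the $l$ smallest components of $p$ have at least as large a sum as those of $q$. By Vidal's formula, for $\lambda\le1$ we have $P(x\rightarrow y)\ge\lambda$ if and only if $x\prec^w\lambda y$. Let $K(p,q)$ be the least dimension of a vector $c$ with $p\otimes c\prec^wq\otimes c$. This relation is closed, so the maximum defining $P_k$ is attained, and
$$P_k\ge\lambda\quad\Longleftrightarrow\quad K(x,\lambda y)\le k .$$
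The number $K(x,y)$ is the minimal dimension of a deterministic catalyst.

Let $p,q$ be nonincreasing nonnegative $n$-dimensional vectors with $\sum_iq_i\le\sum_ip_i=1$ and $p_n>q_n$. Define
$$f(u)=\sum_{i=1}^n\big[\min\{1,p_ie^{-u}\}-\min\{1,q_ie^{-u}\}\big],$$
so that $-n\le f(u)\le\min\{n,e^{-u}\}$. It is standard \cite{MO79,TU07b} that $p\prec^wq$ if and only if $\sum_i\min\{t,p_i\}\ge\sum_i\min\{t,q_i\}$ for all $t>0$. Applying this to tensor products with $t=e^u$, we get
\begin{equation}\label{crit}
p\otimes c\prec^wq\otimes c\quad\Longleftrightarrow\quad h(u):=\sum_jf(u-\ln c_j)\ge0\ \text{ for all real }u .
\end{equation}
Thus $K(p,q)$ is the least number of translates of $f$ that have a nonnegative sum.

Call $(p,q)$ \emph{admissible} if, in addition, $\sum_iq_i<1$ or $p_1<q_1$. The behavior of $f$ at its two ends is described by the following numbers.
\begin{itemize}
\item If $q_n>0$, put $a=\ln q_n$, $\xi=\ln p_n$ and $\alpha=-\infty$. If $q_n=0$, put $a=-\infty$ and $\alpha=0$, and let $\xi$ be the logarithm of the smallest positive component of $p$ and $q$.
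\item If $\sum_iq_i=1$, put $b=\ln q_1$, $\zeta=\ln p_1$ and $\beta=\infty$. If $\sum_iq_i<1$, put $b=\infty$, $\zeta=0$ and $\beta=1$.
\end{itemize}
For an admissible pair, $a<\xi\le\zeta<b$ and $\zeta\le0$. We call a continuous function \emph{regular} if it has these properties: it vanishes outside $(a,b)$; it is positive on $(a,\xi]\cup[\zeta,b)$; it is constant on $(-\infty,\xi]$ when $a=-\infty$; and it is a multiple of $e^{-u}$ on $[0,\infty)$ when $b=\infty$. The function $f$ is regular, because
\begin{align*}
f(u)&=\textstyle\sum_i(1-q_ie^{-u})^+ &&(u\le\ln p_n),\\
f(u)&=\textstyle(1-\sum_iq_i)e^{-u}+\sum_i(q_ie^{-u}-1)^+ &&(u\ge\ln p_1).
\end{align*}

Write $\hat\varphi(s)=\int\varphi(u)e^{su}du$ and $J=(\alpha,\beta)$. For a regular function this integral is holomorphic in the strip $\operatorname{Re}s\in J$, and equals $+\infty$ at real $s\notin J$. Integrating term by term for $0<\operatorname{Re}s<1$ and continuing analytically gives
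\begin{equation}\label{F}
F(s):=\hat f(s)=\frac{\sum_ip_i^s-\sum_iq_i^s}{s(1-s)},\qquad \hat h(s)=F(s)\sum_jc_j^s .
\end{equation}

The first lemma turns a density into a catalyst.

\begin{Lemma}\label{lem:round}
Let $(p,q)$ be admissible, and let $\rho\ge0$ be integrable and supported in $[u_-,u_+]$. If $f*\rho\ge n$ on $[u_-+\xi,\,u_++\zeta]$, then $K(p,q)\le\int\rho$.
\end{Lemma}
\begin{IEEEproof}
Since $f\le n$, we have $k=\lfloor\int\rho\rfloor\ge1$. For $j=1,\dots,k$ let $t_j\in[u_-,u_+]$ be the largest $t$ with $\int_t^\infty\rho\ge j$, and put $c_j=e^{t_j}$. Every half-line $[v,\infty)$ contains exactly $\lfloor\int_v^\infty\rho\rfloor$ of the points $t_j$.

As a function of $t$, each of the two sums in $f(u-t)$ is a mixture of indicator functions of such half-lines, with total weight at most $n$. Replacing $\rho$ by the points $t_j$ therefore lowers the first sum by at most $n$ and does not raise the second. Hence $h\ge f*\rho-n\ge0$ on the stated interval. Outside this interval every term of $h$ is nonnegative, so Eq.~(\ref{crit}) applies.
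\end{IEEEproof}

The second lemma produces a density from a positive transform. Its proof follows the Gaussian argument of \cite{MPST24}.

\begin{Lemma}\label{lem:smooth}
Let $-\infty\le a<a_1\le b_1<b\le\infty$. Let $g$ be continuous, zero outside $(a,b)$, and positive on $(a,a_1]\cup[b_1,b)$. Suppose that $\hat g(s)\in(0,\infty]$ for every real $s$. Then there is a $V$ such that, for all large $T$, the function $\sigma(t)=e^{-t^2/2V}1_{[-T,T]}(t)$ satisfies $g*\sigma>0$ on $(a-T,b+T)$.
\end{Lemma}
\begin{IEEEproof}
Take finite $a'\in[a,a_1)$ and $b'\in(b_1,b]$, and let $g'=g1_{[a',b']}$. For $1\le V\le\infty$ put
$$I_s(t_0,t_1)=\int_{t_0}^{t_1}g'(t)e^{-t^2/2V}e^{st}dt .$$
There is an $S$, independent of $V$, such that
\begin{equation}\label{ends}
I_s(a',t_1)>0\quad(s\le-S,\ t_1>a'),\qquad I_s(t_0,b')>0\quad(s\ge S,\ t_0<b').
\end{equation}
The first claim is clear for $t_1\le a_1$. For $t_1>a_1$ and $s\le0$, the interval $(a',a_1)$ contributes at least $C^{-1}e^{s(a'+a_1)/2}$, while the rest is at most $Ce^{sa_1}$ in modulus. The second claim is symmetric.

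In particular $\hat{g'}(s)>0$ for $|s|\ge S$. As $[a',b']$ grows, $\hat{g'}$ increases pointwise to $\hat g$. By compactness of $[-S,S]$ we can therefore choose $[a',b']$ so that $\hat{g'}>0$ on the whole real line. Fix this interval and an $S$ for it. Then fix a finite $V$ so large that $I_s(a',b')>0$ for $|s|\le S$.

Let $T\ge SV+\max\{|a'|,|b'|\}$. We have
$$(g'*\sigma)(u)=e^{-u^2/2V}I_{u/V}(u-T,u+T).$$
For $|u|\le SV$ the range of integration contains $[a',b']$. For $u<-SV$ its lower limit is below $a'$, and for $u>SV$ its upper limit is above $b'$. With Eq.~(\ref{ends}) this shows that $g'*\sigma$ is positive on $(a'-T,b'+T)$, and it vanishes elsewhere. Finally $g-g'\ge0$, and $(g-g')*\sigma$ is positive on the rest of $(a-T,b+T)$.
\end{IEEEproof}

The third lemma is the source of the sharp constant. It says that a zero of $\hat h$ at height $\theta$ forces the slope of $\ln N$, defined below, to jump by $\pi/\theta$, up to a bounded error.

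\begin{Lemma}\label{lem:jump}
Let $h\ge0$ be continuous and not identically zero, and put
$$N(s)=\sup_u\ e^{su}\int_u^{u+1}h(t)\,dt .$$
Let $s_-<\mu<s_+$ with $N(s_\pm)<\infty$, and suppose $\hat h(\mu+i\theta)=0$ for some $\theta>0$. Then
$$\frac{\ln N(s_+)-\ln N(\mu)}{s_+-\mu}-\frac{\ln N(\mu)-\ln N(s_-)}{\mu-s_-}\ \ge\ \frac\pi\theta-C,$$
where $C$ depends only on an upper bound for $|\mu|$ and a lower bound for $\tau=\min\{s_+-\mu,\mu-s_-\}$.
\end{Lemma}
\begin{IEEEproof}
The function $H(u)=e^{\mu u}\int_u^{u+1}h$ is bounded by each of $N(s_\pm)e^{(\mu-s_\pm)u}$, so it attains its maximum at some point $u_0$. Scale $h$ so that $H(u_0)=N(\mu)=1$, and denote the two quotients in the statement by $v_+$ and $v_-$. Then
$$H(u)\le\min\big\{e^{(\mu-s_-)(u-v_-)},\ e^{-(s_+-\mu)(u-v_+)}\big\},$$
and hence $v_-\le u_0\le v_+$.

Suppose that $v_+-v_-\le\pi/\theta-2L$ with $L>1$. Put $A=v_--L$ and $B=A+\pi/\theta\ge v_++L$, and let $w(t)=\theta^{-1}\sin\theta(t-A)$. The hypothesis gives
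$$\int w(t)e^{\mu t}h(t)\,dt=0 .$$
On $[A,B]$ we have $w(t)\ge\frac2\pi\min\{t-A,B-t\}$. So this interval contributes at least $\frac2\pi(L-1)e^{-|\mu|}$, from $[u_0,u_0+1]$ alone. Outside $[A,B]$, $|w(t)|$ is at most the distance from $t$ to $[A,B]$. Summing over unit intervals, the outside contributes at most $2e^{|\mu|}\sum_{i\ge0}(i+1)e^{-\tau i}$ in modulus. This is a contradiction once $L$ exceeds a constant of the stated kind.
\end{IEEEproof}

\section{Minimal Dimension of Catalysts}

By Eqs.~(\ref{crit}) and (\ref{F}), an admissible pair can have a catalyst only if $F>0$ on $J$. This section studies pairs for which this condition is about to fail.

Call an admissible pair $(p^0,q^0)$ \emph{critical} if its transform $F_0$ is nonnegative on $J$ and has a zero there. Regularity makes $F_0$ positive near both ends of $J$. So it has finitely many zeros $\nu_j$ in $J$, of even orders $2d_j$.

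Fix a critical pair. A \emph{nearby pair} is an admissible pair $(p,q)$, sufficiently close to $(p^0,q^0)$, that satisfies three conditions: $q$ has the same zero components as $q^0$; $\sum_iq_i=1$ if $\sum_iq_i^0=1$; and $F>0$ on $J$. By Hurwitz's theorem, $F$ has $d_j$ conjugate pairs of nonreal zeros near $\nu_j$, counted with multiplicity. List all those in the upper half-plane as $\mu_l+i\theta_l$, $l=1,\dots,d$, and put
$$M_\pm=\exp\Big(\pi\sum_{l:\ \pm\mu_l>0}\frac{|\mu_l|}{\theta_l}\Big),\qquad M=\max\{M_+,M_-\},$$
$$W=\sum_l\frac\pi{\theta_l},\qquad Q(s)=\prod_l\big((s-\mu_l)^2+\theta_l^2\big).$$
All constants in this section depend only on the critical pair.

\begin{Theorem}\label{thm:lower}
Let $(p,q)$ be a nearby pair. Fix a sign, and for each $\nu_j$ of that sign choose one zero $\mu_j+i\theta_j$ of $F$ near $\nu_j$, with $\theta_j>0$. Then
$$K(p,q)\gtrsim\exp\Big(\pi\sum_j\frac{|\mu_j|}{\theta_j}\Big).$$
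If $0\in J$, then also $K(p,q)\gtrsim1/F(0)$.
\end{Theorem}
\begin{IEEEproof}
Let $c$ be a catalyst of dimension $k$, with $h\ge0$ as in Eq.~(\ref{crit}). Then $N(0)\le nk$, and $\hat h$ vanishes at every zero of $F$. Rescaling $c$ merely translates $h$.

Consider the positive sign, and order the chosen zeros so that $0=:\mu_0<\mu_1<\dots<\mu_r$. (There is nothing to prove if $r=0$.) We choose a scale for $c$ and a further point $\mu_{r+1}$ such that
\begin{equation}\label{top}
N(\mu_r)\gtrsim1,\qquad N(\mu_{r+1})\lesssim N(\mu_r).
\end{equation}

Case 1: $b=\infty$. Take $\sum_jc_j=1$ and $\mu_{r+1}=1$. Then $h(u)\le e^{-u}$ everywhere, and $h(u)=(1-\sum_iq_i)e^{-u}$ for $u\ge0$. This gives Eq.~(\ref{top}).

Case 2: $b<\infty$. Take $\max_jc_j=1$ and $\mu_{r+1}=\mu_r+1$. Then $h\ge f$ on $[\zeta,\infty)$, which gives the first inequality. Also $h=0$ on $[b,\infty)$, which gives $N(\mu_r+1)\le e^bN(\mu_r)$.

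In both cases $N$ is finite on $[0,\mu_{r+1}]$, and the gaps $\mu_{j+1}-\mu_j$ are bounded below. Let $v_j$ be the slope of the chord of $\ln N$ over $[\mu_j,\mu_{j+1}]$. Eq.~(\ref{top}) gives $v_r\le C$, and Lemma \ref{lem:jump} gives $v_{j-1}\le v_j-\pi/\theta_j+C$ for $1\le j\le r$. Hence $v_j\le-\sum_{i>j}\pi/\theta_i+O(1)$, and
$$\ln(nk)\ge\ln N(0)=\ln N(\mu_r)-\sum_{j=0}^{r-1}v_j(\mu_{j+1}-\mu_j)\ge\sum_{i=1}^r\frac{\pi\mu_i}{\theta_i}-O(1).$$

The negative sign and the last assertion concern only the case $a>-\infty$. Take $\min_jc_j=1$. Then $h=0$ on $(-\infty,a]$ and $h\ge f$ on $(-\infty,\xi]$. So the argument of Case 2 applies to $h(-u)$. Moreover, $kF(0)=\int h\ge\int_a^\xi f\gtrsim1$.
\end{IEEEproof}

We now construct catalysts.

\begin{Theorem}\label{thm:upper}
Let $(p,q)$ be a nearby pair. Put $m=F(0)$ if $0\in J$, and $m=1$ otherwise. Then
$$K(p,q)\lesssim\frac1m\Big(W+\frac M{Q(0)}\Big).$$
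\end{Theorem}
\begin{IEEEproof}
\emph{Step 1: removing the zeros.} Put $e_l(t)=\theta_l^{-1}e^{-\mu_lt}\sin\theta_lt$ and $E_l=e_l1_{[0,\infty)}$. Let $\varphi$ be regular, with $\hat\varphi$ divisible by $Q_l(s)=(s-\mu_l)^2+\theta_l^2$. Then $e_l*\varphi=0$, so that $\psi=E_l*\varphi$ has the two representations
$$\psi(u)=\int_{-\infty}^ue_l(u-t)\varphi(t)\,dt=-\int_u^\infty e_l(u-t)\varphi(t)\,dt .$$
Note that $e_l$ is positive on $(0,\pi/\theta_l)$ and negative on $(-\pi/\theta_l,0)$, and that $\theta_l$ is small.

If $a$ is finite, the first representation shows that $\psi$ vanishes on $(-\infty,a]$ and is positive on $(a,\xi]$. If $a=-\infty$, then $\mu_l>0$, and it gives $\psi=\varphi/Q_l(0)$ on $(-\infty,\xi]$. If $b$ is finite, the second representation shows that $\psi$ vanishes on $[b,\infty)$ and is positive on $[\zeta,b)$. If $b=\infty$, then $\mu_l<1$, and it gives $\psi=\varphi/Q_l(1)$ on $[0,\infty)$. Thus $\psi$ is regular. From $\psi''+2\mu_l\psi'+(\mu_l^2+\theta_l^2)\psi=\varphi$ we get $\hat\psi=\hat\varphi/Q_l$.

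By induction, $g=E_1*\dots*E_d*f$ is regular and $\hat g=F/Q$. The same argument applies to the critical pair, with $\theta_l=0$ and $e_l(t)=te^{-\mu_lt}$. It gives a function $g_0$, regular for that pair, whose transform is $F_0(s)/\prod_j(s-\nu_j)^{2d_j}$. This is strictly positive on $J$. As $(p,q)\to(p^0,q^0)$, we have $g\to g_0$ locally uniformly. Indeed $f\to f_0$ uniformly and $|E_l(t)|\le te^{-\mu_lt}$ for $t\geq0$, and either the range of integration is bounded or all $\mu_l$ are bounded below by a positive constant.

\emph{Step 2: smoothing.} Fix a constant $L$ such that $L\ge|\xi|$ and $\int_{-L}^\infty f\ge m$ for all nearby pairs. If $a$ is finite, any $L\ge|a|$ will do. If $a=-\infty$, any large $L$ will do. Apply Lemma \ref{lem:smooth} to $g_0$ with $T\ge2L$, and put $\tilde g=g*\sigma$. Local uniform convergence gives
\begin{equation}\label{gt}
\tilde g\gtrsim1\quad\text{on }[\xi-T,\zeta+T]\supseteq[-L,L].
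\end{equation}
Outside $[\xi-T,\zeta+T]$ the convolution involves only nonnegative values of $g$. Thus $\tilde g\ge0$ everywhere. Furthermore,
\begin{equation}\label{tail}
\int_v^\infty f\lesssim\tilde g(v)\qquad(v\ge0).
\end{equation}
For finite $b$ the left side is zero. For $b=\infty$ it is at most $e^{-v}$, while $\tilde g(v)\gtrsim e^{-v}$ by Eq.~(\ref{gt}) and the explicit form of $g$ on $[0,\infty)$.

\emph{Step 3: the main density.} The function
$$\omega_l(t)=E_l(t)+e^{\pi\mu_l/\theta_l}E_l(t+\pi/\theta_l)$$
equals $|e_l|$ on $[-\pi/\theta_l,0]$ and vanishes elsewhere. Its integral is $(1+e^{\pi\mu_l/\theta_l})/Q_l(0)$. Put
$$\Omega=\frac M{M_+}\,\sigma*\omega_1*\dots*\omega_d .$$
Then $\Omega\ge0$ is supported in $[-W-T,T]$, and $\int\Omega\lesssim M/Q(0)$. Expanding the product shows that $f*\Omega$ is a positive combination of $2^d$ translates of $\tilde g$. The two extreme translates have coefficients $M/M_+$ and $M/M_-$, both at least $1$. Therefore
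\begin{equation}\label{Om}
(f*\Omega)(u)\ge\tilde g(u)+\tilde g(u+W).
\end{equation}

\emph{Step 4: a margin for rounding.} Let $\chi=1_{[-W,0]}$, so that $(f*\chi)(u)=\int_u^{u+W}f$. We claim that for some constant $C_0$,
\begin{equation}\label{chi}
(f*\chi)(u)\ge m-C_0\big(\tilde g(u)+\tilde g(u+W)\big)\qquad\text{for }u\in[\xi-W-T,\ \zeta+T].
\end{equation}
If $u\le-L$ and $u+W\ge L$, this follows from $\int_u^\infty f\ge m$ and Eq.~(\ref{tail}). Otherwise $u$ or $u+W$ lies in $[\xi-T,\zeta+T]$. The claim then follows from Eq.~(\ref{gt}), because $f*\chi\ge-n|\xi|$ and $m\lesssim1$.

Now take $\rho=(n/m)(\chi+C_0\Omega)$. By Eqs.~(\ref{Om}) and (\ref{chi}), $f*\rho\ge n$ on the interval required in Lemma \ref{lem:round}. Hence $K(p,q)\le\int\rho\lesssim m^{-1}(W+M/Q(0))$.
\end{IEEEproof}

The two bounds meet.

\begin{Coro}\label{cor:match}
Suppose that no $\nu_j$ equals $0$. Then $\ln K(p,q)\asymp\max_l1/\theta_l$ for nearby pairs. If moreover every $\nu_j$ is a double zero, then
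$$K(p,q)\asymp\max\{M_+,M_-\}.$$
\end{Coro}
\begin{IEEEproof}
Here $m$, $Q(0)$ and all $|\mu_l|$ have order $1$. In particular $W\lesssim M$, so Theorem \ref{thm:upper} gives $K\lesssim M$. The first statement follows by applying Theorem \ref{thm:lower} with the zero of smallest height among those chosen. If all $d_j=1$, Theorem \ref{thm:lower} gives $K\gtrsim M_+$ and $K\gtrsim M_-$.
\end{IEEEproof}

It remains to locate the zeros. Let $G$ be holomorphic near a real point $s_0$ and real on the real axis, with
$$G(s)=\delta+\kappa(s-s_0)^{2d}+\cdots,\qquad\kappa>0 .$$
Write $G=\delta+w^{2d}$, where $w(s)=\kappa^{1/2d}(s-s_0)+\cdots$ has real Taylor coefficients. For small $\delta>0$, the zeros of $G$ near $s_0$ are the points $w^{-1}(\delta^{1/2d}z)$ with $z^{2d}=-1$. Those in the upper half-plane therefore satisfy
\begin{equation}\label{zero1}
\theta\asymp\delta^{1/2d},\qquad\mu=s_0+O(\delta^{1/2d}).
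\end{equation}
For $d=1$, separating the even and odd powers in $w^{-1}(i\sqrt\delta)$ gives $\mu=s_0+O(\delta)$ and $\theta=\sqrt{\delta/\kappa}\,(1+O(\delta))$. Hence
\begin{equation}\label{zero2}
|\mu|/\theta=|s_0|\sqrt{\kappa/\delta}+O(\sqrt\delta).
\end{equation}
The error terms are uniform when $G$ is bounded on a fixed disc about $s_0$ and $\kappa$ is bounded below. Taking $G=F$ in Corollary \ref{cor:match} gives the law for deterministic catalysis.

\begin{Coro}\label{cor:det}
Let the probability vectors $x^0,y^0$ form a critical pair whose zeros $\nu_j$ are all double and nonzero. For a nearby pair $(x,y)$, let $s_j$ be the local minimizer of $F$ near $\nu_j$. The minimal dimension of a vector $c$ with $x\otimes c\prec y\otimes c$ satisfies
$$K(x,y)\asymp\exp\Bigg(\pi\max_\pm\sum_{j:\ \pm\nu_j>0}|s_j|\sqrt{\frac{F''(s_j)}{2F(s_j)}}\Bigg).$$
\end{Coro}

The values $F(s_j)$ may tend to zero at unrelated speeds. It is worth noting that contacts of opposite signs share their cost: the dimension is the larger of $M_+$ and $M_-$, not their product.

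\section{Maximal Probability with Catalysts of Bounded Dimension}

We return to a fixed pair $x,y$. Suppose first that $P_\infty<\min\{1,x_n/y_n\}$. The minimum in Eq.~(\ref{turgut}) is then attained at finitely many points $\nu_j\in(-\infty,1)$, which are the zeros of the nonnegative function
$$\Lambda(s)=\ln\big(R(s)/P_\infty\big),\qquad s<1 .$$

\begin{Theorem}\label{thm:log}
Suppose that $P_\infty<\min\{1,x_n/y_n\}$.

1) If $\nu_j\ne0$ and $\Lambda''(\nu_j)>0$ for every $j$, put
$$\Gamma=\pi\max_\pm\sum_{j:\ \pm\nu_j>0}|\nu_j|\sqrt{\Lambda''(\nu_j)/2}\,.$$
As $\varepsilon\to0$, the minimal dimension of a catalyst that achieves the probability $e^{-\varepsilon}P_\infty$ is $\asymp\exp(\Gamma/\sqrt\varepsilon)$. As $k\to\infty$,
$$P_k=P_\infty\Big(1-\frac{\Gamma^2}{\ln^2k}+O\Big(\frac1{\ln^3k}\Big)\Big).$$

2) More generally, if some $\nu_j$ is nonzero, let $2d_*$ be the least order of vanishing of $\Lambda$ at a nonzero $\nu_j$. Then $P_\infty-P_k\asymp(\ln k)^{-2d_*}$.

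3) If $0$ is the only minimizer, then $k^{-1}\lesssim P_\infty-P_k\lesssim k^{-1/2}$.
\end{Theorem}
\begin{IEEEproof}
For the pair $(x,e^{-\varepsilon}P_\infty y)$, Eq.~(\ref{F}) reads
$$F(s)=\frac{\sum_ix_i^s}{1-s}\cdot\frac{1-e^{-s(\Lambda(s)+\varepsilon)}}s .$$
So $F$ is the product of $\Lambda+\varepsilon$ and a factor that is positive on $J$ and holomorphic near each of its points. Hence $(x,P_\infty y)$ is critical, its zeros are the $\nu_j$ with the same orders as for $\Lambda$, and small $\varepsilon>0$ gives nearby pairs. The zeros of $F$ near $\nu_j$ are those of $G=\Lambda+\varepsilon$. Put $k(\varepsilon)=K(x,e^{-\varepsilon}P_\infty y)$ and $\varepsilon_k=\ln(P_\infty/P_k)$, so that $\varepsilon_k\le\varepsilon$ if and only if $k(\varepsilon)\le k$.

1) Corollary \ref{cor:match} and Eq.~(\ref{zero2}) give $C^{-1}e^{\Gamma/\sqrt\varepsilon}\le k(\varepsilon)\le Ce^{\Gamma/\sqrt\varepsilon}$. For large $k$ it follows that
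$$\frac{\Gamma^2}{(\ln k+\ln C)^2}\le\varepsilon_k\le\frac{\Gamma^2}{(\ln k-\ln C)^2},$$
which is the stated expansion.

2) By Eq.~(\ref{zero1}), each zero near a nonzero $\nu_j$ has $|\mu|/\theta\asymp\varepsilon^{-1/2d_j}$, and each zero near $0$ has $|\mu|/\theta\lesssim1$. Also $W\lesssim\varepsilon^{-1/2}$ and $Q(0)\gtrsim\varepsilon$. Finally $m\gtrsim\varepsilon$, since $F(0)=n(\Lambda(0)+\varepsilon)$ when $0\in J$. Theorems \ref{thm:lower} and \ref{thm:upper} now give $\ln k(\varepsilon)\asymp\varepsilon^{-1/2d_*}$.

3) Here $M\lesssim1$, $m=F(0)=n\varepsilon$ and $Q(0)\asymp\varepsilon$. The same two theorems give $\varepsilon^{-1}\lesssim k(\varepsilon)\lesssim\varepsilon^{-2}$.
\end{IEEEproof}

As an example with $n=9$, let
$$x=\tfrac1{96}(64,4,4,4,4,4,4,4,4),\qquad y=\tfrac1{84}(16,16,16,16,16,1,1,1,1).$$
Without a catalyst the maximal probability is $7/17$. With $z=4^s$ we have
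$$96^s\Big(\sum_ix_i^s-\sum_i(\tfrac78y_i)^s\Big)=z^3-5z^2+8z-4=(z-1)(z-2)^2 .$$
Thus $P_\infty=7/8$, and the only minimizer is $\nu=1/2$. Near this point the left side is $12\Lambda(s)$ to leading order, and the right side is $16(\ln2)^2(s-\frac12)^2$. So $\Gamma=\pi\ln2/\sqrt3$, and
$$P_k=\frac78\Big(1-\frac{\pi^2}{3(\log_2k)^2}+O\big((\log_2k)^{-3}\big)\Big).$$

We turn to pairs with $P_\infty=1$ for which certainty is forbidden by a R\'enyi entropy of order greater than $1$. Let $x_n>y_n$, and let $f_1$ and $F_1$ be the functions of Section II for the pair $(x,y)$. This pair need not be admissible. Still, $f_1$ behaves at its left end as described there, and it vanishes on $[0,\infty)$. So Eq.~(\ref{F}) holds for all $s$ with $\operatorname{Re}s>\alpha$. The value $F_1(1)$ is the difference $H(x)-H(y)$ of the Shannon entropies. For $s>1$, $F_1(s)$ has the sign of $\|y\|_s-\|x\|_s$.

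\begin{Theorem}\label{thm:power}
Suppose that $x_n>y_n$, that $F_1>0$ on $(\alpha,1]$, and that $\|x\|_{s_0}>\|y\|_{s_0}$ for some $s_0>1$. Let $\gamma>1$ be the smallest real zero of $F_1$, and let $r$ be its order. Then, as $k\to\infty$,
$$1-P_k\asymp k^{-(1-1/\gamma)}(\ln k)^{(r-1)/\gamma}.$$
\end{Theorem}
\begin{IEEEproof}
For $0\le\delta\le1/2$, let $f$ belong to the pair $(x,(1-\delta)y)$. From the definition,
\begin{equation}\label{diff}
0\le f(u)-f_1(u)\le\delta e^{-u},\quad\text{with equality on the right for }u\ge0 .
\end{equation}

\emph{Upper bound.} Write $D_s(u)=e^{-su}1_{[0,\infty)}(u)$, and let $\varphi=D_\gamma^{*r}*f_1$. For $u\ge0$,
$$\varphi(u)=\frac1{(r-1)!}\int_{-\infty}^\infty(u-t)^{r-1}e^{-\gamma(u-t)}f_1(t)\,dt=0,$$
because $\gamma$ is a zero of order $r$. Hence $\hat\varphi(s)=F_1(s)/(\gamma-s)^r$ for all $s>\alpha$. This is positive on $(\alpha,\gamma']$ for some $\gamma'>\gamma$.

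Let $g=D_{\gamma'}*\varphi$. It equals $\hat\varphi(\gamma')e^{-\gamma'u}$ for $u\ge0$. Like $f_1$, it vanishes to the left of $a=\ln y_n\geq-\infty$ and is positive on an interval with left end $a$. Its transform is $\hat\varphi(s)/(\gamma'-s)>0$ on $(\alpha,\gamma')$, and $+\infty$ at all other real $s$. Lemma \ref{lem:smooth} provides a $\sigma$ with $g*\sigma>0$ on $(a-T,\infty)$.

The density $\rho_\infty=D_\gamma^{*r}*D_{\gamma'}*\sigma$ is positive on $(-T,\infty)$ and zero elsewhere. It satisfies $f_1*\rho_\infty=g*\sigma$, and $\int_X^\infty\rho_\infty\lesssim X^{r-1}e^{-\gamma X}$ for $X\ge1$. For large $X$ put
$$B=e^{\gamma X}/X^{r-1},\qquad\rho=B\rho_\infty1_{(-\infty,X]} .$$
Since $|f_1|\le n$, we have $f_1*\rho\ge B\,g*\sigma-C_1$ everywhere. On $[\xi-T,0]$ the function $g*\sigma$ is bounded below by a positive constant, so $f*\rho\ge f_1*\rho\ge n$ there for large $X$. For $u\in[0,X]$, Eq.~(\ref{diff}) gives
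$$(f*\rho)(u)\ge-C_1+\delta\int_{-T}^0e^{t-u}\rho(t)\,dt\ge-C_1+\frac{\delta Be^{-X}}{C_2}.$$
This equals $n$ for $\delta=C_2(C_1+n)e^X/B$, a value that tends to $0$ as $X\to\infty$. Lemma \ref{lem:round} then gives $K(x,(1-\delta)y)\le B\int\rho_\infty$. Given a large $k$, choose $X$ so that the right side equals $k$. Then $e^{\gamma X}\asymp k(\ln k)^{r-1}$, and $1-P_k\le\delta\asymp e^X/k$. This is the upper bound.

\emph{Lower bound.} Let $\delta=1-P_k$, which tends to $0$ by the above. Let $c$ be an optimal catalyst with $\sum_jc_j=1$. As noted in \cite{FDY05}, $x\otimes c$ is majorized by the vector obtained from $(1-\delta)y\otimes c$ by adding $\delta$ to its largest component. Taking $s_0$-norms gives
$$\|x\|_{s_0}\|c\|_{s_0}\le\|y\|_{s_0}\|c\|_{s_0}+\delta .$$
Hence $\max_jc_j\lesssim\delta$. So $h_1(u)=\sum_jf_1(u-\ln c_j)$ vanishes for $u\ge U-1$, where $U=\ln\delta+C$. By Eqs.~(\ref{crit}) and (\ref{diff}),
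$$-\delta e^{-u}\le h_1(u)\le nk .$$

Let $h_1^\pm$ be the positive and negative parts of $h_1$. Put $\eta=F_1(1)>0$ and $u_0=\ln(\eta/2nk)$. We have $\int e^uh_1=\eta$, and the range $u\le u_0$ contributes at most $\eta/2$ to $\int e^uh_1^+$. Therefore $u_0<U-1$ and
$$\int_{u_0}^{U-1}e^uh_1^+(u)\,du\ge\eta/2 .$$
Let $w(u)=(U-u)^{r-1}e^{(\gamma-1)u}$, which is log-concave for $u<U$. Since $\hat h_1$ vanishes to order $r$ at $\gamma$, we have $\int we^uh_1=0$. Consequently
$$\frac\eta2\min\{w(u_0),w(U-1)\}\le\int we^uh_1^+=\int we^uh_1^-\le\delta\int_{-\infty}^Uw\lesssim\delta^\gamma .$$
Now $w(U-1)\asymp\delta^{\gamma-1}$, so for large $k$ the minimum is $w(u_0)$. That is,
$$k^{-(\gamma-1)}(U-u_0)^{r-1}\lesssim\delta^\gamma .$$
Since $U-u_0\ge1$, this first gives $\delta\gtrsim k^{-(1-1/\gamma)}$. It follows that $U-u_0=\ln(k\delta)+O(1)\gtrsim\ln k$. Substituting this back proves the lower bound.
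\end{IEEEproof}

Consider again the pair $x=(0.6,0.2,0.2)$, $y=(0.5,0.4,0.1)$ of \cite{JP99,FDY05}. Here
$$s(1-s)F_1(s)=0.6^s-0.5^s-0.4^s+2\cdot0.2^s-0.1^s .$$
By Descartes' rule of signs, the right side has at most three real zeros, counted with multiplicity. Two of them are $0$ and $1$. Its values at $s=1.15$ and $s=1.2$ are about $-1.0\times10^{-4}$ and $2.5\times10^{-4}$. So the third zero $\gamma$ is simple and lies between these points, and $F_1>0$ to its left. Theorem \ref{thm:power} applies with $r=1$. The probability $0.904$ can thus be pushed arbitrarily close to $1$, but the optimal failure probability decays only as a power of $k$, with an exponent between $0.13$ and $1/6$.

Our last theorem shows that the two laws describe almost everything.

\begin{Theorem}\label{thm:tri}
Let $n\ge2$ and fix $y$. For Lebesgue-almost every probability vector $x$, exactly one of the following holds.

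1) $P_k=P_\infty$ for all large $k$.

2) $P_\infty<\min\{1,x_n/y_n\}$, and $P_k=P_\infty\big(1-\Gamma^2/\ln^2k+O(1/\ln^3k)\big)$ with $\Gamma>0$ as in Theorem \ref{thm:log}.

3) $P_\infty=1$, and $1-P_k\asymp k^{-(1-1/\gamma)}$ with $\gamma$ as in Theorem \ref{thm:power}.
\end{Theorem}
\begin{IEEEproof}
Let $x$ range over the manifold of positive, strictly decreasing probability vectors. For real $s>\alpha$ consider
$$\Phi_1=\ln R(s)\ \ (s\ne1),\qquad\Phi_2=\ln R(s)-\ln\frac{x_n}{y_n}\ \ (\text{if }y_n>0),\qquad\Phi_3=\partial_s\ln R(s).$$
Put $\pi_i=x_i^s/\sum_jx_j^s$. In the coordinates $\ln x_i$, the gradients of these three functions have the components
$$\pi_i,\qquad\pi_i-\delta_{in},\qquad\pi_i\Big(\ln x_i-\sum_j\pi_j\ln x_j\Big),$$
and the normal to the manifold is $x$. The first gradient is parallel to $x$ only for $s=1$. The other two are nonzero and have components summing to $0$, so they are never parallel to $x$.

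By the parametric transversality theorem \cite{GP74}, for almost every $x$ each $\Phi_i$ has only simple zeros as a function of $s$. After removing finitely many hypersurfaces, we may also assume that $x_1\ne y_1$, that $x_n\ne y_n$, that $\Phi_3\ne0$ at $s=1$, and that $\Phi_3\ne0$ at $s=0$ if $y_n>0$. There are three cases.

Case 1: $P_\infty<\min\{1,x_n/y_n\}$. The minimizers are nonzero simple zeros of $\Phi_3$. So part 1) of Theorem \ref{thm:log} gives alternative 2).

Case 2: $P_\infty=x_n/y_n<1$. A minimizer in $(-\infty,1)$ would be a multiple zero of $\Phi_2$, so there is none. Turgut's criterion, quoted after Eq.~(\ref{turgut}), gives alternative 1).

Case 3: $P_\infty=1$. Then $x_n>y_n$. On $(\alpha,1)$ the function $\Phi_1$ is nonnegative and has no multiple zero, so it is positive. Also $F_1(1)=-\Phi_3(1)\ne0$. Hence $F_1>0$ on $(\alpha,1]$. If $F_1$ has a zero in $(1,\infty)$, the first such zero is simple, so $F_1$ changes sign there. Theorem \ref{thm:power} then gives alternative 3). Otherwise $F_1>0$ on $(\alpha,\infty)$ and $x_1<y_1$, so the pair $(x,y)$ is admissible. Applying Lemma \ref{lem:smooth} to $f_1$, and Lemma \ref{lem:round} to a large multiple of $\sigma$, gives $K(x,y)<\infty$. This is alternative 1).

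The three alternatives clearly exclude one another.
\end{IEEEproof}

\section{Conclusion and Open Problems}

We have determined how the maximal probability of a catalyst-assisted transformation depends on the dimension of the catalyst, for large dimensions and almost every pair of states. When the optimum is limited by a power mean of finite order below $1$, each complex zero $\mu+i\theta$ of $F$ near the real axis costs a factor $e^{\pi|\mu|/\theta}$ in dimension. For nondegenerate contacts this accounts for the minimal dimension up to a constant factor, in both the probabilistic and the deterministic setting. When the only obstacle to certainty is a R\'enyi entropy of order above $1$, the failure probability obeys a power law whose exponent is fixed by the first crossing of the entropies.

Some exceptional pairs, which form a set of measure zero, are not fully understood. If $0$ is the only minimizer of $R$, Theorem \ref{thm:log} places the gap between $k^{-1}$ and $k^{-1/2}$ but does not give its exponent. For degenerate minimizers we have the order of the gap but not its constant. We have not treated ties between a finite minimizer and an endpoint in Eq.~(\ref{turgut}), or the case $P_\infty=1$ with $H(x)=H(y)$.

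Our constant factors depend on the states and have not been optimized. It would be interesting to know whether, in part 1) of Theorem \ref{thm:log}, the ratio of the minimal dimension to $\exp(\Gamma/\sqrt\varepsilon)$ converges. We expect the answer to depend on arithmetic relations among the logarithms of the Schmidt coefficients.

\begin{thebibliography}{99}

\bibitem{NI99} M. A. Nielsen, ``Conditions for a class of entanglement transformations,'' \emph{Phys. Rev. Lett.}, vol. 83, p. 436, 1999.

\bibitem{Vidal99} G. Vidal, ``Entanglement of pure states for a single copy,'' \emph{Phys. Rev. Lett.}, vol. 83, p. 1046, 1999.

\bibitem{JP99} D. Jonathan and M. B. Plenio, ``Entanglement-assisted local manipulation of pure quantum states,'' \emph{Phys. Rev. Lett.}, vol. 83, p. 3566, 1999.

\bibitem{FDY05} Y. Feng, R. Duan, and M. Ying, ``Catalyst-assisted probabilistic entanglement transformation,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005; arXiv:quant-ph/0404154.

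\bibitem{KL07} M. Klimesh, ``Inequalities that collectively completely characterize the catalytic majorization relation,'' arXiv:0709.3680, 2007.

\bibitem{TU07a} S. Turgut, ``Catalytic transformations for bipartite pure states,'' \emph{J. Phys. A}, vol. 40, p. 12185, 2007.

\bibitem{TU07b} S. Turgut, ``Catalytic conversion probabilities for bipartite pure states,'' arXiv:0706.3654, 2007.

\bibitem{SG09} Y. R. Sanders and G. Gour, ``Necessary conditions for entanglement catalysts,'' \emph{Phys. Rev. A}, vol. 79, 054302, 2009.

\bibitem{GG19} M. Grabowecky and G. Gour, ``Bounds on entanglement catalysts,'' \emph{Phys. Rev. A}, vol. 99, 052348, 2019.

\bibitem{KL26} J. Kim and J. Lee, ``Sharp rank costs of sharing entanglement catalysts,'' arXiv:2612.50162, 2026.

\bibitem{PP13} R. Pereira and S. Plosker, ``Dirichlet polynomials, majorization, and trumping,'' \emph{J. Phys. A}, vol. 46, 225302, 2013.

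\bibitem{HR23} H. Hong and B. Riggs, ``Optimality of Curtiss bound on Poincar\'e multiplier for positive univariate polynomials,'' arXiv:2301.00331, 2023.

\bibitem{DE78} H. G. Diamond and M. Ess\'en, ``Functions with non-negative convolutions,'' \emph{J. Math. Anal. Appl.}, vol. 63, pp. 463--489, 1978.

\bibitem{MPST24} X. Mu, L. Pomatto, P. Strack, and O. Tamuz, ``Monotone additive statistics,'' \emph{Econometrica}, vol. 92, pp. 995--1031, 2024.

\bibitem{BD97} E. Brunet and B. Derrida, ``Shift in the velocity of a front due to a cutoff,'' \emph{Phys. Rev. E}, vol. 56, p. 2597, 1997.

\bibitem{MO79} A. W. Marshall and I. Olkin, \emph{Inequalities: Theory of Majorization and Its Applications}. Academic Press, 1979.

\bibitem{GP74} V. Guillemin and A. Pollack, \emph{Differential Topology}. Prentice-Hall, 1974.

\end{thebibliography}

\end{document}
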